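\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\der}{\delta}
\newcommand{\cac}{\mathcal C}
\newcommand{\cn}{\mathcal N}
\newcommand{\K}{\mathscr K}
\newcommand{\1}{\mathbf 1}
\newcommand{\xd}{\mathbf x^{\mathbf 2}}
\newcommand{\bd}{\mathbf B^{\mathbf 2}}
\newcommand{\Xd}{\mathbf X^{\mathbf 2}}
\newcommand{\Yd}{\mathbf Y^{\mathbf 2}}
\newcommand{\Xe}{\mathbf X^{\mathbf 2,\e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weak approximation of a fractional SDE: a short proof]{A short proof of the weak approximation of a fractional SDE}
\author{Claude}
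\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bardina, Nourdin, Rovira and Tindel: differential equations driven by the Kac--Stroock approximation of a Liouville fractional Brownian motion with Hurst parameter $H\in(1/3,1/2)$ converge in law, in H\"older norm, to the corresponding fractional SDE. The proof rests on a single estimate, obtained from Marchaud's formula, which is applied once to the increments and once to the L\'evy area.
\end{abstract}

\maketitle

\section{Introduction}

Rough path theory \cite{CQ,FH,Gu,Ly} gives a meaning to the equation
\begin{equation}\label{eq:sde}
dy_t=\si(y_t)\,dB_t+b(y_t)\,dt,\qquad y_0=a\in\R^n,\quad t\in[0,T],
\end{equation}
when $B$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H>1/4$. Here $\si:\R^n\to\R^{n\times d}$ and $b:\R^n\to\R^n$ are smooth, and bounded together with their derivatives. This note is about the approximation in law of $y$ by solutions of ordinary differential equations with a rapidly oscillating input.

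Gaussian inputs are covered by the general results of Friz and Victoir \cite{FV}. Bardina, Nourdin, Rovira and Tindel \cite{BNRT} treated a non-Gaussian input built from Poisson processes, in the manner of Kac \cite{Kac} and Stroock \cite{St}. Their proof establishes tightness and then identifies the finite dimensional distributions. The second step is long: it requires a quantitative expansion of characteristic functions, exponential moments, and H\"older estimates for five families of singular kernels. The same scheme was applied to random walks in \cite{BRT}, and we know of no other proof. We show that none of these computations is needed.

The setting is that of \cite{BNRT}. Let $H\in(1/3,1/2)$, let $W$ be a $d$-dimensional Wiener process, and let $N^1,\dots,N^d$ be independent standard Poisson processes. The Liouville fBm and its approximation are given, for $j=1,\dots,d$ and $\e>0$, by
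\begin{equation}\label{eq:def}
B^j_t=\int_0^t(t-r)^{H-\frac12}\,dW^j_r,\qquad
X^{\e,j}_t=\int_0^t(t+\e-r)^{H-\frac12}\,\theta^{\e,j}(r)\,dr,
\end{equation}
where\footnote{The definition in the arXiv version of \cite{BNRT} reads $N^j(r/\e)$. This is a misprint: $r/\e^2$ is the scaling under which $\theta^\e$ approximates white noise, and it is the one used in Section 6 of that paper.}
$$
\theta^{\e,j}(r)=\frac1\e\,(-1)^{N^j(r/\e^2)}.
$$
The paths of $X^\e$ are Lipschitz, so we can solve the ordinary differential equation
\begin{equation}\label{eq:ode}
dy^\e_t=\si(y^\e_t)\,dX^\e_t+b(y^\e_t)\,dt,\qquad y^\e_0=a.
\end{equation}
We prove the following statement, which is Theorem 1.1 of \cite{BNRT}.

\begin{theorem}\label{thm:main}
Let $1/3<\ga<H<1/2$. As $\e\to0$, the solution $y^\e$ of \eqref{eq:ode} converges in law in the H\"older space $\cac^\ga([0,T];\R^n)$ to the solution $y$ of \eqref{eq:sde}.
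\end{theorem}

As in \cite{BNRT}, the problem reduces to the convergence of $X^\e$ together with its L\'evy area. We obtain this convergence from two observations.
\begin{enumerate}
\item The kernel in \eqref{eq:def} is decreasing, so it is a mixture of indicator functions. An integral $\int g\,dX^{\e,j}$ is therefore a mixture, over $h>0$, of integrals of $g-g(\cdot+h)$ against $\theta^{\e,j}$. If $g$ is independent of $\theta^{\e,j}$, these are controlled by the moments of the increments of $g$. The shift $\e$ in the kernel only makes the mixing density smaller.
\item The $d$ components can be coupled with their limits one at a time, which keeps them independent. The bound from (1) then serves as a dominating function, and convergence follows from Lebesgue's theorem.
\end{enumerate}

Several ingredients have earlier sources. The mixture in (1) is Marchaud's formula for a fractional derivative \cite{SKM}. For fBm itself, Feyel and de La Pradelle \cite{FP} bound Wiener integrals of H\"older functions and deduce the existence of the L\'evy area for $H>1/4$; Proposition \ref{prop:key}(a) is an analogue of their bound. Lemma \ref{lem:det} and its use with step functions go back to Delgado and Jolis \cite{DJ}; see also \cite{BNRT}, and \cite{BJT} for multiple integrals. Deya, Jolis and Quer-Sardanyons \cite{DJQ} combine a Skorokhod coupling of Kac--Stroock processes with a pathwise continuity theorem, in a problem where no L\'evy area is needed. Our contribution is to put these tools together in one statement, Proposition \ref{prop:key}, which gives both the bounds and the limit.

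We use four classical results without proof: the continuity theorem for rough equations, Kolmogorov's criterion, Skorokhod's representation theorem, and the convergence of $\int_0^\cdot\theta^{\e,1}(r)\,dr$ to Brownian motion. We use no result of \cite{BNRT} and no result on Gaussian rough paths.

Section \ref{sec:back} collects the background. Section \ref{sec:approx} reduces Theorem \ref{thm:main} to a statement about the noise, which is proved in Section \ref{sec:proof}. Two elementary lemmas on $\theta^\e$ are left to Section \ref{sec:tech}.

\section{Background on rough paths and fractional SDEs}\label{sec:back}

Throughout, $|F|_p$ is the $L^p(\Omega)$-norm of a random variable, and $\|f\|_{L^2}$ is the norm in $L^2([0,T])$. The letter $c$ denotes constants which do not depend on $\e$ or on the time variables.

\subsection{Increments and rough paths}

Let $\Delta=\{(s,t):0\le s\le t\le T\}$, and write $\der x_{st}=x_t-x_s$. We denote by $\cac_2^\mu$ the space of continuous functions $f$ on $\Delta$ such that $\|f\|_\mu=\sup_{s<t}|f_{st}|/(t-s)^\mu$ is finite, and by $\cac_1^\mu$ the usual H\"older space, with norm $|x_0|+\|\der x\|_\mu$. By a \emph{$\ga$-rough path} we mean a pair $(x,\xd)\in\cac_1^\ga\times\cac_2^{2\ga}$, with values in $\R^d\times\R^{d\times d}$, which satisfies Chen's relation
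\begin{equation}\label{eq:chen}
\xd_{st}-\xd_{su}-\xd_{ut}=\der x_{su}\otimes\der x_{ut},\qquad s\le u\le t.
\end{equation}
A Lipschitz path $x$ has the natural area $\xd_{st}(i,j)=\int_s^t\der x^i_{su}\,dx^j_u$, which satisfies \eqref{eq:chen}.

\begin{theorem}[\cite{Gu,Ly}; see {\cite[Chapter 8]{FH}}]\label{thm:cont}
Let $1/3<\ga<1/2$ and $\si,b\in C^3_b$. For every $\ga$-rough path $(x,\xd)$, the rough equation $dy=\si(y)\,dx+b(y)\,dt$, $y_0=a$, has a unique solution. The map $(x,\xd)\mapsto y$ is continuous for the norms of $\cac_1^\ga\times\cac_2^{2\ga}$ and $\cac_1^\ga$. For a Lipschitz path with its natural area, $y$ is the classical solution.
\end{theorem}

As usual, the drift is included by taking time as an additional coordinate of $x$. The additional iterated integrals are Riemann--Stieltjes integrals, and they depend continuously on $x$.

To state Kolmogorov's criterion, set for a random pair $(X,\Xd)$
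$$
[X,\Xd]_{\beta,p}=\sup_{s<t}\left(\frac{|\der X_{st}|_p}{(t-s)^\beta}+\frac{|\Xd_{st}|_p}{(t-s)^{2\beta}}\right).
$$

\begin{theorem}[{\cite[Theorems 3.1 and 3.3]{FH}}]\label{thm:kolm}
Let $p\ge2$ and $0<\ga<\beta-1/p$. Let $(X,\Xd)$ and $(Y,\Yd)$ start from $0$, satisfy \eqref{eq:chen} almost surely for each $s\le u\le t$, and have $[\,\cdot\,]_{\beta,p}\le A<\infty$. Then both pairs have versions which are $\ga$-rough paths, and
$$
E\big[\|\der X-\der Y\|_\ga+\|\Xd-\Yd\|_{2\ga}\big]\le c\,[X-Y,\Xd-\Yd]_{\beta,p},
$$
where $c$ depends only on $A,\beta,\ga,p,d$ and $T$.
\end{theorem}

\subsection{The L\'evy area of the fBm}

Set $\al=\frac12-H$. For $\e\ge0$ and $h>0$ let $m_\e(h)=\al(h+\e)^{-1-\al}$. Then
\begin{equation}\label{eq:m}
\int_x^\infty m_\e(h)\,dh=(x+\e)^{H-\frac12}\quad(x>0),\qquad\text{and}\qquad m_\e\uparrow m_0\ \text{ as }\e\downarrow0.
\end{equation}
Integrands $g$ on $[0,T]$ are always extended by $0$. For $r\in[0,T]$ we put
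$$
D_hg(r)=g(r)-g(r+h),\qquad \K_\e g(r)=\int_0^\infty D_hg(r)\,m_\e(h)\,dh.
$$
By \eqref{eq:m} we have $\K_0\1_{[0,t)}(r)=(t-r)^{H-\frac12}\1_{[0,t)}(r)$, and splitting the integral at $h=T-r$ gives
$$
\K_0g(r)=(T-r)^{H-\frac12}g(r)-\al\int_r^T\big(g(u)-g(r)\big)(u-r)^{H-\frac32}\,du.
$$
Thus $\K_0$ is the operator $\K$ of \cite[Section 2.3]{BNRT}, through which the Wiener integral with respect to $B^j$ is defined:
\begin{equation}\label{eq:wiener}
\int_0^Tg\,dB^j=\int_0^T\K_0g\,dW^j.
\end{equation}
A random $g$ independent of $W^j$ is handled by conditioning. Equivalently, the right-hand side is an It\^o integral in a filtration for which $g$ is known at time $0$. The L\'evy area of $B$ is
\begin{equation}\label{eq:area}
\bd_{st}(i,i)=\frac12(\der B^i_{st})^2,\qquad
\bd_{st}(i,j)=\int_0^T\1_{[s,t)}(u)\,\der B^i_{su}\,dB^j_u\quad(i\ne j).
\end{equation}
This is the definition of \cite{BNRT}, with the indices ordered so that \eqref{eq:chen} holds. The proof below shows in particular that \eqref{eq:area} is well defined and yields a rough path. The solution of \eqref{eq:sde} is the one attached to $(B,\bd)$ by Theorem \ref{thm:cont}.

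\section{The approximating sequence}\label{sec:approx}

Let $\Xe$ be the natural area of $X^\e$. The next result is Theorem 3.1 of \cite{BNRT}, with the range of $H$ enlarged from $(1/3,1/2)$ to $(1/4,1/2)$.

\begin{theorem}\label{thm:noise}
Let $1/4<H<1/2$ and $0<\ga<H$. Then $(B,\bd)$ has a version which is a $\ga$-rough path, and $(X^\e,\Xe)$ converges in law to $(B,\bd)$ in $\cac_1^\ga\times\cac_2^{2\ga}$ as $\e\to0$.
\end{theorem}

Theorem \ref{thm:main} follows at once from Theorems \ref{thm:noise} and \ref{thm:cont}, since a continuous map preserves convergence in law.

\begin{remark}
The coefficients play no other role. In particular, the bounds on their derivatives can be dropped as long as $y$ exists on $[0,T]$ almost surely. Indeed, continuity at a given rough path follows by cutting off $\si$ and $b$ outside a large ball containing the range of its solution. For $H\le1/3$, solving \eqref{eq:sde} requires third order integrals, which we do not consider.
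\end{remark}

It suffices to prove Theorem \ref{thm:noise} along an arbitrary sequence $\e_k\to0$, and we are free to choose the probability space. Set $w^{\e,j}_t=\int_0^t\theta^{\e,j}(r)\,dr$. By Stroock's theorem \cite{St}, $w^{\e,1}$ converges in law to $W^1$ in $C([0,T])$. By Skorokhod's theorem \cite[Theorem 6.7]{Bi}, we can realize $W^1$ and all the $w^{\e_k,1}$ on one space so that $w^{\e_k,1}\to W^1$ uniformly, almost surely. We take for $\Omega$ the product of $d$ copies of this space, with $W^j$ and the $w^{\e_k,j}$ defined on the $j$-th factor. For each $k$ the law of $w^{\e_k}$ is unchanged, hence so is the law of $(X^{\e_k},\mathbf X^{\mathbf 2,\e_k})$.

From now on $\e$ takes only the values $\e_k$ and $0$, with the convention
$$
w^0=W,\qquad X^0=B,\qquad \mathbf X^{\mathbf 2,0}=\bd.
$$
A jointly measurable process is called \emph{$j$-free} if it does not depend on the $j$-th factor of $\Omega$. For $i\neq j$, the process $X^{\e,i}$ is $j$-free.

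The approximations obey the same integration formula as $B$.

\begin{lemma}\label{lem:marchaud}
For $\e>0$ and $g$ bounded and measurable,
\begin{equation}\label{eq:marchaud}
\int_0^Tg\,dX^{\e,j}=\int_0^T\K_\e g\,dw^{\e,j}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\theta^{\e,j}$ and $w=w^{\e,j}$, both extended by $0$ to negative times. Since $\theta$ is bounded and $m_\e$ is integrable, \eqref{eq:m} and Fubini's theorem give
$$
X^{\e,j}_t=\int_0^t\theta(r)\int_{t-r}^\infty m_\e(h)\,dh\,dr=\int_0^\infty(w_t-w_{t-h})\,m_\e(h)\,dh.
$$
Hence $X^{\e,j}$ is Lipschitz, with derivative $\int_0^\infty(\theta(t)-\theta(t-h))\,m_\e(h)\,dh$ almost everywhere. Multiply by $g(t)$, integrate, and use $\int_0^Tg(t)\theta(t-h)\,dt=\int_0^Tg(r+h)\theta(r)\,dr$.
\end{proof}

For $\e=0$, formula \eqref{eq:marchaud} is the definition \eqref{eq:wiener}.

\section{Bounds and convergence in Theorem \ref{thm:noise}}\label{sec:proof}

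For $p\ge2$ we measure a process $G$ by the norm
$$
\cn_p[G]=\left(\int_0^T|G_r|_p^2\,dr\right)^{1/2}.
$$
All we need to know about $w^\e$ is contained in the following two properties of $j$-free processes $G^\e$ with finite norm, proved in Lemma \ref{lem:random}:
\begin{gather}
\Big|\int_0^TG^\e\,dw^{\e,j}\Big|_p\le c_p\,\cn_p[G^\e],\label{eq:P1}\\
\cn_p[G^\e-G^0]\to0\quad\Longrightarrow\quad\int_0^TG^\e\,dw^{\e,j}\to\int_0^TG^0\,dW^j\ \text{ in }L^p(\Omega).\label{eq:P2}
\end{gather}
The next proposition transfers them to $X^\e$.

\begin{proposition}\label{prop:key}
Let $1/4<H<1/2$, $p\ge2$, $0\le s<t\le T$ and $\tau=t-s$. Let $g^\e$ be $j$-free processes with bounded paths, vanishing outside $[s,t)$. Assume that, for some $M$, all $\e$ (including $0$) and all $u,v\in[s,t)$,
\begin{equation}\label{eq:hyp}
|g^\e_u|_p\le M,\qquad|g^\e_u-g^\e_v|_p\le M\Big(\frac{|u-v|}{\tau}\Big)^H.
\end{equation}
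\begin{enumerate}
\item[(a)] The integrals $I^\e=\int_0^Tg^\e\,dX^{\e,j}$ are well defined, and $|I^\e|_p\le c_{p,H}\,M\tau^H$.
\item[(b)] If moreover $g^\e_u\to g^0_u$ in $L^p(\Omega)$ for every $u$, then $I^\e\to I^0$ in $L^p(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $h>0$ and put $x=1\wedge(h/\tau)$. The set of $r$ such that both $r$ and $r+h$ lie in $[s,t)$ has measure at most $\tau$, and on it $|D_hg^\e(r)|_p\le Mx^H$. The set where exactly one of them lies in $[s,t)$ has measure at most $2\tau x$, and on it $|D_hg^\e(r)|_p\le M$. Elsewhere $D_hg^\e$ vanishes. Since $x\le x^{2H}$, we obtain $\cn_p[D_hg^\e]^2\le3M^2\tau x^{2H}$. As $m_\e\le m_0$, this gives
\begin{equation}\label{eq:dom}
m_\e(h)\,\cn_p[D_hg^\e]\le\Phi(h):=\sqrt3\,M\tau^{1/2}\Big(1\wedge\frac h\tau\Big)^H\al\,h^{-1-\al}.
\end{equation}
The condition $H>1/4$ means that $H>\al$. Hence $\Phi$ is integrable, and Minkowski's inequality yields
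$$
\cn_p[\K_\e g^\e]\le\int_0^\infty\Phi(h)\,dh=\frac{\sqrt3\,H}{H-\al}\,M\tau^H.
$$
The same bound, with $|D_hg^\e|$ in place of $D_hg^\e$, shows that the integral defining $\K_\e g^\e$ converges absolutely almost everywhere. The process $\K_\e g^\e$ is $j$-free, so (a) follows from \eqref{eq:marchaud} and \eqref{eq:P1}.

(b) By bounded convergence, $\cn_p[g^\e-g^0]\to0$. Hence, for each $h>0$,
$$
\cn_p[D_hg^\e-D_hg^0]\le2\,\cn_p[g^\e-g^0]\to0,
$$
and also $m_\e(h)\to m_0(h)$. In the inequality
$$
\cn_p[\K_\e g^\e-\K_0g^0]\le\int_0^\infty\cn_p\big[m_\e(h)D_hg^\e-m_0(h)D_hg^0\big]\,dh,
$$
the integrand therefore tends to $0$. It is at most $2\Phi(h)$ by \eqref{eq:dom}, so the integral tends to $0$ as well. We conclude with \eqref{eq:marchaud} and \eqref{eq:P2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
We apply the proposition twice and then use Kolmogorov's criterion.

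\smallskip\noindent
\emph{(i) The increments.} Take $g^\e=\1_{[s,t)}$ and $M=1$. For every $p\ge2$ we get
\begin{equation}\label{eq:level1}
|\der X^\e_{st}|_p\le c\,(t-s)^H,\qquad\der X^\e_{st}\to\der B_{st}\ \text{ in }L^p(\Omega).
\end{equation}
In particular each $B^i$ has a continuous version, defined on the $i$-th factor, which we use from now on.

\smallskip\noindent
\emph{(ii) The area.} For $i\ne j$, take $g^\e_u=\1_{[s,t)}(u)\,\der X^{\e,i}_{su}$. These processes are $j$-free. By \eqref{eq:level1} they satisfy \eqref{eq:hyp} with $M=c\,(t-s)^H$, and they converge as required in (b). Their integrals $I^\e$ are the entries $\Xe_{st}(i,j)$. The diagonal entries equal $\frac12(\der X^{\e,i}_{st})^2$, and are handled by \eqref{eq:level1} with $2p$ in place of $p$. Thus, for every $p\ge2$,
\begin{equation}\label{eq:level2}
|\Xe_{st}|_p\le c\,(t-s)^{2H},\qquad\Xe_{st}\to\bd_{st}\ \text{ in }L^p(\Omega).
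\end{equation}
Letting $\e\to0$ in Chen's relation shows that $(B,\bd)$ satisfies it too.

\smallskip\noindent
\emph{(iii) H\"older norms.} Choose $\beta<H$ and $p\ge2$ with $\ga<\beta-1/p$. For $s\le u\le t$, Chen's relation and the bounds \eqref{eq:level1}, \eqref{eq:level2} give
$$
|\Xe_{st}-\Xe_{su}|_p\le c\,(t-u)^H,\qquad|\Xe_{st}-\Xe_{ut}|_p\le c\,(u-s)^H.
$$
The maps $(s,t)\mapsto(\der X^\e_{st},\Xe_{st})$ from the compact set $\Delta$ to $L^p(\Omega)$ are therefore equicontinuous. They converge pointwise, hence uniformly:
$$
\rho_\e:=\sup_{(s,t)\in\Delta}\big(|\der X^\e_{st}-\der B_{st}|_p+|\Xe_{st}-\bd_{st}|_p\big)\longrightarrow0.
$$
The two differences are at most $\rho_\e$, and also at most $c\,(t-s)^H$ and $c\,(t-s)^{2H}$ respectively. Taking geometric means with weights $1-\beta/H$ and $\beta/H$, we find
$$
[X^\e-B,\Xe-\bd]_{\beta,p}\le c\,\rho_\e^{1-\beta/H}\longrightarrow0.
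$$
Moreover $[X^\e,\Xe]_{\beta,p}\le c$ for all $\e$, including $0$. By Theorem \ref{thm:kolm}, $(B,\bd)$ has a version which is a $\ga$-rough path, and
$$
E\big[\|\der X^\e-\der B\|_\ga+\|\Xe-\bd\|_{2\ga}\big]\longrightarrow0.
$$
This implies the convergence in law.
\end{proof}

\section{Two technical lemmas}\label{sec:tech}

It remains to prove \eqref{eq:P1} and \eqref{eq:P2}. We work on the space built in Section \ref{sec:approx}, and begin with deterministic integrands.

\begin{lemma}\label{lem:det}
Let $p\ge2$ and $f\in L^2([0,T])$. Then, for all $\e$,
\begin{equation}\label{eq:moment}
\Big|\int_0^Tf\,dw^{\e,j}\Big|_p\le c_p\|f\|_{L^2}.
\end{equation}
Moreover, $\eta_\e(f):=\big|\int_0^Tf\,dw^{\e,j}-\int_0^Tf\,dW^j\big|_p$ tends to $0$ as $\e\to0$.
\end{lemma}

\begin{proof}
It is enough to prove \eqref{eq:moment} for an even integer $p=2k$. For $\e=0$ the integral is a centered Gaussian variable with variance $\|f\|_{L^2}^2$, so assume $\e>0$. Let $q(x)=\e^{-2}e^{-2x/\e^2}$, whose integral over $\R_+$ is $1/2$. A Poisson variable $Z$ with mean $\lambda$ satisfies $E(-1)^Z=e^{-2\lambda}$. Hence, for $r_1<\dots<r_{2k}$, the products $\theta^{\e,j}(r_{2l-1})\theta^{\e,j}(r_{2l})$ have means $q(r_{2l}-r_{2l-1})$. They are independent, since they are functions of increments of $N^j$ over disjoint intervals. Therefore
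\begin{align*}
E\Big[\Big(\int_0^Tf\,dw^{\e,j}\Big)^{2k}\Big]
&=(2k)!\int_{r_1<\dots<r_{2k}}\prod_{l=1}^kf(r_{2l-1})f(r_{2l})\,q(r_{2l}-r_{2l-1})\,dr_1\cdots dr_{2k}\\
&\le(2k)!\Big(\int_{r<r'}\frac{f(r)^2+f(r')^2}{2}\,q(r'-r)\,dr\,dr'\Big)^k
\le\frac{(2k)!}{2^k}\,\|f\|_{L^2}^{2k}.
\end{align*}
This proves \eqref{eq:moment}.

If $f$ is a step function, the integrals converge almost surely by the choice of the coupling. They are bounded in $L^{2p}(\Omega)$ by \eqref{eq:moment}, so $\eta_\e(f)\to0$. The general case follows by density, because $\eta_\e(f)\le\eta_\e(\tilde f)+2c_p\|f-\tilde f\|_{L^2}$.
\end{proof}

\begin{lemma}\label{lem:random}
Properties \eqref{eq:P1} and \eqref{eq:P2} hold for all $p\ge2$ and all $j$-free processes $G^\e$ with $\cn_p[G^\e]<\infty$.
\end{lemma}

\begin{proof}
Let $G$ be $j$-free. Once the factors of $\Omega$ other than the $j$-th are fixed, $G$ is deterministic. So \eqref{eq:moment}, followed by Minkowski's inequality in $L^{p/2}(\Omega)$, gives
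$$
\Big|\int_0^TG\,dw^{\e,j}\Big|_p\le c_p\,\big|\,\|G\|_{L^2}\big|_p\le c_p\,\cn_p[G].
$$
This is \eqref{eq:P1}. In the same way,
$$
\Big|\int_0^TG^\e\,dw^{\e,j}-\int_0^TG^0\,dW^j\Big|_p\le c_p\,\cn_p[G^\e-G^0]+\big|\eta_\e(G^0)\big|_p.
$$
By Lemma \ref{lem:det}, $\eta_\e(G^0)$ tends to $0$ almost surely and is at most $2c_p\|G^0\|_{L^2}$, which belongs to $L^p(\Omega)$. Dominated convergence now gives \eqref{eq:P2}.
\end{proof}

\begin{remark}
We have used only that the $w^{\e,j}$ are independent copies of a Lipschitz process which starts from $0$, converges in law to Brownian motion and satisfies \eqref{eq:moment}. This is also true when $\theta^{\e,j}(r)=\e^{-1}\xi^j_{\lceil r/\e^2\rceil}$, where the $\xi^j_k$ are i.i.d.\ and centered, with unit variance and moments of all orders. Convergence in law is then Donsker's theorem. Moreover $\int_0^T f\,dw^{\e,j}=\sum_ka_k\xi^j_k$ with $\sum_ka_k^2\le\|f\|_{L^2}^2$, so \eqref{eq:moment} follows from the Marcinkiewicz--Zygmund inequality. The same proof therefore gives the main theorem of \cite{BRT}, where the $\xi^j_k$ are assumed bounded.
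\end{remark}

\end{document}
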